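\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\tM}{\tilde{\mathcal M}}
\newcommand{\bM}{\bar{\mathcal M}}
\newcommand{\tE}{\tilde{\mathcal E}}
\newcommand{\tpi}{\tilde\pi}
\newcommand{\sD}{\mathcal D}
\newcommand{\sP}{\mathcal P}
\newcommand{\sS}{\mathcal S}
\newcommand{\sU}{\mathcal U}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\disk}{\mathrm{Disk}}
\newcommand{\cdisk}{\overline{\mathrm{Disk}}}
\newcommand{\dev}{\operatorname{Dev}}
\newcommand{\imm}{\rightsquigarrow}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\eps}{\epsilon}
\newcommand{\tocitem}[1]{\item[\S\ref{#1}:]\textsc{\nameref*{#1}}\dotfill page \pageref{#1}\\}

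\title[Immersions and truncations]{Immersions and truncations:\\ A metric for translation structures on the pointed disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hooper's theorem that the moduli space of translation structures on the pointed disk is locally compact and metrizable in the immersive topology, and becomes a complete lattice when a least element is adjoined. We write down a metric on the enlarged space. Two elementary lemmas show both that this metric induces the immersive topology and that it makes the enlarged space compact. The lattice property and the topological statements about the canonical disk bundle then follow quickly.
\end{abstract}
\maketitle

\section*{Introduction}

A {\em translation structure} identifies each small piece of a surface with a piece of the plane, unambiguously up to translation. To take limits of such structures without fixing a topological type, Hooper \cite{Hoo18} passed to universal covers and studied the set $\tM$ of translation structures on the pointed open disk, together with its canonical disk bundle $\tE$. He ordered $\tM$ by writing $P\imm Q$ when some basepoint preserving map $P\to Q$ is locally a translation, and he used such maps to define the {\em immersive topologies} on $\tM$ and $\tE$. This article gives a new proof of his main results.

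\begin{maintheorem}[Hooper]
Give $\tM$ and $\tE$ their immersive topologies.
\begin{enumerate}
\item[I.] Both spaces are locally compact, second-countable and metrizable.
\item[II.] For every $P\in\tM$, the set $\{Q\in\tM: P\imm Q\}$ is compact.
\item[III.] Every non-empty subset of $\tM$ has a least upper bound in $\tM$. Adjoining a least element $O$ produces a complete lattice $\bM=\tM\cup\{O\}$.
\end{enumerate}
\end{maintheorem}

We truncate a surface $P$ to the set $P(\eps)$ of points which can be reached from the basepoint by traveling less than $1/\eps$ while staying more than $\eps$ away from the boundary. We then put
\begin{equation}
\label{eq:metric}
d(P,Q)=\inf\Big(\{1\}\cup\big\{\eps>0~:~P(\eps)\imm Q\text{ and }Q(\eps)\imm P\big\}\Big).
\end{equation}
We will see that $(\bM,d)$ is a compact metric space and that $d$ induces the immersive topology on $\tM$. No result of \cite{Hoo18} is assumed.

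\section*{Annotated Table of Contents}

The argument occupies \S\S\ref{sect:truncations}--\ref{sect:bundle}. Each of these sections states its results first and proves them afterwards.

\begin{itemize}
\tocitem{sect:motivation}
We compare the argument with the original one and record the ideas it borrows.

\tocitem{sect:definitions}
We recall the definitions and list the classical facts we use.

\tocitem{sect:truncations}
We prove the two geometric lemmas. At scale $\eps$ there are only finitely many types of surface, and an open disk fits between $P(2\eps)$ and $P(\eps)$.

\tocitem{sect:metric}
We show that $d$ is a metric inducing the immersive topology and that the order is closed.

\tocitem{sect:compact}
A diagonal argument shows that $\bM$ is compact. This gives II, and I for $\tM$.

\tocitem{sect:fusion}
We deduce III from compactness.

\tocitem{sect:bundle}
We cover $\tE$ by countably many product charts, which gives I for $\tE$.
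\end{itemize}

\section{Connections and motivation}
\label{sect:motivation}

The Main Theorem underlies Hooper's topology on the space of all pointed translation surfaces \cite{Hoo13}, which has been used to study families of surfaces of infinite type \cite{Koh22}. The only earlier proof we know is the one in \cite{Hoo18}, and it has three stages. Least upper bounds are first built as quotients of disjoint unions, and these quotients are shown to be surfaces in which each identification has a finite cause \cite[\S5]{Hoo18}. Next, a theory of finite unions of rectangles, including a finiteness theorem for the disks bounded by an immersed rectilinear curve, supplies further open sets and countable subbases \cite[\S6]{Hoo18}. Finally, convergence criteria and a theorem on increasing sequences are used to extract convergent subsequences \cite[\S\S7--9]{Hoo18}.

We need neither the quotient construction, nor the rectangles, nor the convergence criteria. The saving comes from the Filling Lemma, which bounds the effect of filling the holes of a truncation uniformly over all surfaces. A single finiteness statement can then do the work of both the second and third stages, and the least upper bounds come last, as a consequence of compactness. We do keep several of Hooper's ideas. Our Finiteness Lemma adapts his description of a union of lifted convex sets by its intersection graph \cite[\S6.2]{Hoo18}. He also fills holes so as to exclude unwanted surfaces by finitely many disks \cite[\S6.5]{Hoo18}, and he derives injectivity from the uniqueness of immersions \cite[\S7.1]{Hoo18}.

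There is an older, parallel theory in complex analysis, namely kernel convergence of Riemann surfaces spread over the sphere. It goes back to Carath\'eodory \cite{Car12} and Volkovyskii \cite{Vol48}. For recent treatments see Biswas and P\'erez-Marco \cite{BPM10} and Eremenko and Merenkov \cite{EM25}; the latter describes Trokhimchuk's use of lifted chains of disks, a device we also employ. The closest precedent for our approach is due to Nasyrov \cite{Nas95}, who metrized kernel convergence on a space of branched coverings of the sphere with degenerate elements adjoined. We have not compared his metric with $d$, and we claim no priority for the idea of metrizing convergence of this kind.

The form of \eqref{eq:metric} and the diagonal argument are modeled on pointed Gromov--Hausdorff convergence \cite{Gro81} and on the usual metric for tiling spaces. The boundary distance and the fiber product are standard tools for Riemann domains \cite{JP00}, and the Filling Lemma is an elementary relative of the Cartan--Thullen principle that passing to a hull preserves the distance to the boundary. No theorem from these sources enters the proof.

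\section{Planar surfaces and the immersive topologies}
\label{sect:definitions}

\subsection{Domains and immersions}
Our surfaces are Hausdorff and second-countable. A {\em domain} is a connected surface $X$ with a basepoint $o_X$ and a local homeomorphism $\dev:X\to\R^2$ sending $o_X$ to $\0$. We give $X$ the orientation and flat metric pulled back by $\dev$. A {\em planar surface} is a domain homeomorphic to an open disk. Taking $\dev$ to be the developing map identifies planar surfaces with translation structures on the pointed disk.

Write $\PC(X)$ for the family of path-connected subsets of $X$ containing $o_X$. For $A\in\PC(X)$ and $B\in\PC(Y)$, an {\em immersion} $\iota:A\imm B$ is a continuous map with $\iota(o_X)=o_Y$ and $\dev\circ\iota=\dev$. Since $A$ is connected, the last condition is equivalent to $\iota$ being locally a translation. An injective immersion is an {\em embedding}, written $A\emb B$. We also use the arrows to assert that such maps exist. An immersion is a local homeomorphism on the interior of $A$.

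We constantly use the {\em uniqueness of lifts}: two continuous maps from a connected space to a domain are equal if they agree at one point and have the same composition with $\dev$. Indeed, they agree on an open and closed set. In particular there is at most one immersion $A\imm B$, so immersions $X\imm Y$ and $Y\imm X$ are mutually inverse. When both exist we identify $X$ with $Y$. Then $\imm$ is a partial order on domains.

We also count the empty set as a domain and call it $O$. It embeds in everything, and nothing non-empty immerses in it. The set of planar surfaces is $\tM$, and $\bM=\tM\cup\{O\}$. The {\em canonical disk bundle} is $\tE=\{(P,p):P\in\tM,\ p\in P\}$, with projection $\tpi(P,p)=P$.

\subsection{The topologies}
For $P\in\tM$, let $\disk(P)$ and $\cdisk(P)$ consist of the open and the closed topological disks in $P$, respectively, with $o_P$ in their interior. As $P$ is homeomorphic to $\R^2$, each compact subset of $P$ lies in the interior of a member of $\cdisk(P)$.

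The {\em immersive topology on $\tM$} is generated by the sets
$$\tM_{\imm}(K)=\{Q\in\tM:K\imm Q\}\quad\text{and}\quad\tM_{\not\emb}(U)=\{Q\in\tM:U\not\emb Q\},$$
where $P\in\tM$, $K\in\cdisk(P)$ and $U\in\disk(P)$. The {\em immersive topology on $\tE$} is generated by the $\tpi$-preimages of open sets together with the sets
$$\tE_\imm(K,V)=\{(Q,q)\in\tE:\text{there is $\iota:K\imm Q$ with }q\in\iota(V)\},$$
where $K$ is as before and $V$ is an open subset of its interior $K^\circ$.

\subsection{Classical facts}
Besides elementary topology and covering space theory, we use the following.
\begin{enumerate}
\item[(F1)] A non-empty connected open subset of the sphere whose complement is non-empty and connected is homeomorphic to an open disk \cite[Theorem 13.11]{Rud87}.
\item[(F2)] A non-compact simply connected surface is homeomorphic to an open disk. Since $\dev$ is an open map, a non-empty domain is never compact. So it is a planar surface as soon as it is simply connected.
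\item[(F3)] A second-countable locally compact Hausdorff space is regular, and hence metrizable by Urysohn's theorem \cite[Theorem 34.1]{Mun00}.
\end{enumerate}

\section{Truncating planar surfaces}
\label{sect:truncations}

Let $X$ be a domain. A {\em ray} from $p\in X$ is a maximal unit speed straight path $[0,\ell)\to X$ starting at $p$. Let $r(p)\in(0,\infty]$ be the infimum of the lengths $\ell$ of the rays from $p$. An {\em $\eps$-path} is a polygonal path, possibly constant, which starts at $o_X$, has length less than $1/\eps$, and satisfies $r>\eps$ at all of its points. The {\em truncation} $X(\eps)$ is the set of endpoints of $\eps$-paths.

\begin{lemma}[Finiteness Lemma]
\label{lem:finite}
For each $\eps>0$, the set $\bM$ can be divided into finitely many classes, called {\em $\eps$-types}, so that $P(\eps)\emb Q$ whenever $P$ and $Q$ have the same $\eps$-type. Moreover, $P(\eps)$ always has compact closure in $P$.
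\end{lemma}

\begin{lemma}[Filling Lemma]
\label{lem:fill}
If $P\in\tM$ and $P(2\eps)$ is non-empty, then there is a $U\in\disk(P)$ with $P(2\eps)\subset U\subset P(\eps)$.
\end{lemma}

\subsection{Basic properties of truncations}
A {\em sheet} over an open round disk $D\subset\R^2$ is an open subset of $X$ which $\dev$ maps homeomorphically onto $D$. The exponential map at $p$ is defined for $|v|<r(p)$ and satisfies $\dev(\exp_p v)=\dev(p)+v$. It therefore parametrizes a sheet over the disk of radius $r(p)$ about $\dev(p)$. Consequently,
\begin{equation}
\label{eq:r}
r(q)\geq r(p)-s\quad\text{if a segment of length $s<r(p)$ joins $p$ to $q$.}
\end{equation}
Thus $r$ has a positive lower bound on each compact set. It follows that {\em every ray eventually stays outside any given compact set}: we have $r\to0$ along a ray of finite length, and $|\dev|\to\infty$ along a ray of infinite length.

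\begin{proposition}
\label{prop:basic}
Let $X$ and $Y$ be domains.
\begin{enumerate}
\item The set $X(\eps)$ is open. It belongs to $\PC(X)$ if $r(o_X)>\eps$ and is empty otherwise.
\item The sets $X(\eps)$ increase to $X$ as $\eps\to0$. So each compact subset of $X$ lies in one of them.
\item An immersion $X\imm Y$ carries $X(\eps)$ into $Y(\eps)$.
\item If $X(\eps)\imm Y$ for all small $\eps$, then $X\imm Y$. The same holds for embeddings.
\end{enumerate}
\end{proposition}
\begin{proof}
An initial part of an $\eps$-path is an $\eps$-path, and by \eqref{eq:r} so is its extension by any sufficiently short segment. This gives (1). Every polygonal path from $o_X$ is an $\eps$-path for all small $\eps$, which gives (2). An immersion $X\imm Y$ preserves lengths of paths and does not decrease $r$, which gives (3). The maps in (4) extend one another by uniqueness, and their union is injective if each of them is.
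\end{proof}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of the Finiteness Lemma]
Cover the closed disk of radius $1/\eps$ about $\0$ by a finite family $\sD$ of open round disks of diameter $\eps$. By the Lebesgue number lemma, there is an $n$ so that every path from $\0$ of length less than $1/\eps$ can be cut into $n$ consecutive arcs, each lying in a member of $\sD$.

A {\em lift} to $P$ of a word $w=(D_1,\ldots,D_n)\in\sD^n$ is a sequence of sheets $B_i$ over $D_i$ with $o_P\in B_1$ and $B_i\cap B_{i+1}\neq\emptyset$ for $i<n$. If sheets over two disks meet, then by uniqueness of lifts they coincide over the whole intersection of the disks, which is convex. By induction on $i$, a word has at most one lift. Let $B_P(w)$ be the last sheet of the lift, or the empty set if there is no lift. Define the $\eps$-type of $P$ by the set
$$\{(w,w')\in\sD^n\times\sD^n~:~B_P(w)\cap B_P(w')\neq\emptyset\}.$$
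There are finitely many types.

Let $\gamma$ be an $\eps$-path in $P$, and cut it into arcs $\gamma_1,\ldots,\gamma_n$ with $\dev(\gamma_i)\subset D_i\in\sD$. Since $r>\eps$ at the first point of $\gamma_i$, that point lies in a sheet $B_i$ over $D_i$ with compact closure. Uniqueness of lifts gives $\gamma_i\subset B_i$, so these sheets lift the word $(D_1,\ldots,D_n)$. Hence $P(\eps)$ is covered by those sets $B_P(w)$ which have compact closure. This proves the second assertion.

Now suppose that $P$ and $Q$ have the same type and that $P(\eps)\neq\emptyset$. The pairs $(w,w)$ show that the same words lift to both surfaces. The homeomorphisms $B_P(w)\to B_Q(w)$ commuting with $\dev$ agree on overlaps, because whenever $B_P(w)$ and $B_P(w')$ meet, so do $B_Q(w)$ and $B_Q(w')$. The same is true of their inverses. So they combine to a homeomorphism
$$\bigcup_w B_P(w)\longrightarrow\bigcup_w B_Q(w).$$
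A word $(D,\ldots,D)$ with $\0\in D$ lifts to $P$, which shows that $o_P$ is sent to $o_Q$. The restriction to $P(\eps)$ is the desired embedding.
\end{proof}

\begin{proof}[Proof of the Filling Lemma]
Put $V=P(2\eps)$ and compactify $P$ to a sphere $S=P\cup\{\infty\}$. Let $C$ be the component of the closed set $S\smallsetminus V$ containing $\infty$, and let $U=S\smallsetminus C$. Then $U$ is open and $V\subset U\subset P$.

Let $p\in U$. Follow any ray from $p$ until it first reaches $C$. This happens, possibly at the limit point $\infty$, because rays leave compact sets. The resulting arc meets $V$, since otherwise it would be a connected subset of $S\smallsetminus V$ meeting $C$, and $p$ would lie in $C$. Therefore, {\em in every direction there is a segment in $U$, possibly of length zero, from $p$ to a point of $V$.}

Each ray continues for more than $2\eps$ beyond a point of $V$, so $r\geq2\eps$ throughout $U$. Next, take two of these segments leaving $p$ in opposite directions. They form a single segment whose endpoints develop into the open disk of radius $1/(2\eps)$ about $\0$. So one of the two is shorter than $1/(2\eps)$. Travel along a $2\eps$-path to its endpoint in $V$, and then along the segment to $p$. This is a path in $U$ of length less than $1/\eps$, and hence an $\eps$-path. We conclude that $U$ is connected and that $U\subset P(\eps)$. By (F1), $U$ is an open disk.
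\end{proof}

\section{A metric on the moduli space}
\label{sect:metric}

Formula \eqref{eq:metric} makes sense for any two domains.

\begin{theorem}[Metric Theorem]
\label{thm:metric}
The function $d$ is a metric on the set of domains. On $\tM$ it induces the immersive topology.
\end{theorem}

\begin{proposition}[The orders are closed]
\label{prop:closed}
Suppose $X_n\to X$ and $Y_n\to Y$ with respect to $d$. If $X_n\imm Y_n$ for all $n$, then $X\imm Y$. The same holds for embeddings.
\end{proposition}

\subsection{The metric axioms}

\begin{lemma}
\label{lem:nest}
Let $\eps,\delta>0$ satisfy $\eps+\delta\leq1$. An immersion $\iota:X(\eps)\imm Y$ carries $X(\eps+\delta)$ into $Y(\delta)$.
\end{lemma}
\begin{proof}
Let $\gamma$ be an $(\eps+\delta)$-path in $X$ and let $p$ be a point of $\gamma$. Since $\frac1{\eps+\delta}+\delta\leq\frac1\eps$, there is an $s>\delta$ with $r(p)>\eps+s$ and $\operatorname{length}(\gamma)+s<1/\eps$. By \eqref{eq:r}, the segment of length $s$ from $p$ in each direction lies in $X(\eps)$. Applying $\iota$ to these segments gives $r(\iota(p))\geq s>\delta$. So $\iota\circ\gamma$ is a $\delta$-path.
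\end{proof}

\begin{proof}[Proof that $d$ is a metric]
Clearly $d$ is symmetric and $d(X,X)=0$. If $d(X,Y)=0$, then $X\imm Y\imm X$ by Proposition \ref{prop:basic}(4), so $X=Y$. Suppose $d(X,Y)<\eps$ and $d(Y,Z)<\delta$. If $\eps+\delta\leq1$, then Lemma \ref{lem:nest} gives
$$X(\eps+\delta)\imm Y(\delta)\imm Z\quad\text{and}\quad Z(\eps+\delta)\imm Y(\eps)\imm X,$$
so $d(X,Z)\leq\eps+\delta$. If $\eps+\delta>1$, this inequality is automatic.
\end{proof}

Nearby domains are in fact related by embeddings:
\begin{equation}
\label{eq:embed}
d(X,Y)<\eps\leq\tfrac12\quad\text{implies}\quad X(2\eps)\emb Y(\eps).
\end{equation}
Indeed, Lemma \ref{lem:nest} gives immersions $X(2\eps)\imm Y(\eps)\imm X$. By uniqueness their composition is the inclusion, so the first is injective.

\begin{proof}[Proof of Proposition \ref{prop:closed}]
Let $\eps\leq\frac14$. For large $n$, \eqref{eq:embed} and Proposition \ref{prop:basic}(3) give
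$$X(4\eps)\emb X_n(2\eps)\imm Y_n(2\eps)\emb Y,$$
and the middle map is injective if $X_n\emb Y_n$. Now apply Proposition \ref{prop:basic}(4).
\end{proof}

\subsection{Comparison of the topologies}

\begin{proof}[Proof that $d$ induces the immersive topology]
Each set $\tM_{\not\emb}(U)$ is $d$-open by Proposition \ref{prop:closed}. If $P\in\tM_\imm(K)$, then the compact image of $K$ lies in $P(\eps)$ for some $\eps<1$, and so $K\imm Q$ whenever $d(P,Q)<\eps$. Hence $\tM_\imm(K)$ is $d$-open as well.

Conversely, fix $P\in\tM$ and $\eps>0$. We will find an immersive neighborhood of $P$ on which $d(P,\cdot)\leq2\eps$. Call $Q\in\tM$ {\em bad} if $Q(2\eps)\not\imm P$. In particular, $Q(2\eps)$ is then non-empty. Choose bad surfaces $Q_1,\ldots,Q_k$, one from each $\eps$-type which contains a bad surface. The Filling Lemma provides $U_i\in\disk(Q_i)$ with
$$Q_i(2\eps)\subset U_i\subset Q_i(\eps).$$
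By the first inclusion, $U_i$ does not embed in $P$. By the second, $U_i$ embeds in every surface of the same $\eps$-type as $Q_i$. Since $P(2\eps)$ has compact closure, it lies in some $K\in\cdisk(P)$. Then
$$\tM_\imm(K)\cap\bigcap_{i=1}^k\tM_{\not\emb}(U_i)$$
is an immersive neighborhood of $P$. Any $Q$ in it satisfies $P(2\eps)\imm Q$ and is not bad, so $d(P,Q)\leq2\eps$.
\end{proof}

\section{Compact subsets}
\label{sect:compact}

\begin{theorem}[Compactness Theorem]
\label{thm:compact}
The metric space $(\bM,d)$ is compact.
\end{theorem}

\begin{corollary}
\label{cor:M}
The immersive topology on $\tM$ is locally compact, second-countable and metrizable. For each $P\in\tM$, the set $\{Q\in\tM:P\imm Q\}$ is compact.
\end{corollary}

Thus $\bM$ is the one-point compactification of $\tM$. By Proposition \ref{prop:basic}(1), the distance to the added point is $d(P,O)=\min\{1,r(o_P)\}$.

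\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Let $\langle Q_n\rangle_{n\geq1}$ be a sequence in $\bM$ and put $\eps_n=4^{-n}$. By the Finiteness Lemma and a diagonal argument, we may pass to a subsequence in which $Q_m$ and $Q_n$ have the same $\eps_n$-type whenever $m\geq n$. Then
\begin{equation}
\label{eq:tail}
Q_n(\eps_n)\emb Q_m\quad\text{for all }m\geq n.
\end{equation}
The Filling Lemma gives open disks $U_n$ with $Q_n(4\eps_n)\subset U_n\subset Q_n(2\eps_n)$, except that we take $U_n=\emptyset$ when $Q_n(4\eps_n)$ is empty. From \eqref{eq:tail} and Lemma \ref{lem:nest} we obtain
$$U_n\subset Q_n(2\eps_n)\emb Q_{n+1}(\eps_n)=Q_{n+1}(4\eps_{n+1})\subset U_{n+1}.$$
Use these embeddings to regard each $U_n$ as an open subset of the next, and let $R$ be the increasing union. Any two points of $R$, and any loop in $R$, lie in a single $U_n$. So $R$ is either empty or a simply connected domain, and $R\in\bM$ by (F2).

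Fix $\eps>0$. Since $R(\eps)$ has compact closure, it lies in some $U_n$, and \eqref{eq:tail} gives $R(\eps)\emb Q_m$ for all $m\geq n$. Also $Q_m(\eps)\subset U_m\emb R$ as soon as $4\eps_m\leq\eps$. Therefore $d(Q_m,R)\leq\eps$ for all large $m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:M}]
By Theorems \ref{thm:metric} and \ref{thm:compact}, $\tM$ is an open subspace of a compact metric space, which gives the first sentence. The set $\{Q\in\bM:P\imm Q\}$ omits $O$ and is closed in $\bM$ by Proposition \ref{prop:closed}, which gives the second.
\end{proof}

\section{Fusions and cores}
\label{sect:fusion}

\begin{theorem}[Fusion Theorem]
\label{thm:fusion}
Every non-empty set $\sP\subset\tM$ has a least upper bound in $\tM$, and $\bM$ is a complete lattice.
\end{theorem}

In \cite{Hoo18}, least upper bounds are called {\em fusions} and greatest lower bounds are called {\em cores}. Both are unique because $\imm$ is a partial order.

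\begin{proof}
Let $\sU\subset\tM$ be the set of upper bounds of $\sP$. It contains the plane, and it is compact by Corollary \ref{cor:M}. Given $Q,Q'\in\sU$, consider the fiber product
$$\{(q,q')\in Q\times Q'~:~\dev(q)=\dev(q')\}.$$
The map $(q,q')\mapsto\dev(q)$ is a local homeomorphism, so the component of $(o_Q,o_{Q'})$ is a domain. Its universal cover $R$ is a planar surface by (F2), and the projections give $R\imm Q$ and $R\imm Q'$. Each $P\in\sP$ immerses in both $Q$ and $Q'$, and hence in this component. As $P$ is simply connected, the immersion lifts to $R$. Thus $R\in\sU$.

By induction, any finitely many members of $\sU$ have a common lower bound in $\sU$. So the closed sets $\{R\in\sU:R\imm Q\}$, for $Q\in\sU$, have the finite intersection property. By compactness they have a common point, which is the least element of $\sU$.

Since $O$ is the least element of $\bM$, every subset of $\bM$ now has a least upper bound. The greatest lower bound of a subset is the least upper bound of its set of lower bounds.
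\end{proof}

\section{Metrizability of the disk bundle}
\label{sect:bundle}

The following completes the Main Theorem.

\begin{theorem}
\label{thm:E}
The immersive topology on $\tE$ is locally compact, second-countable and metrizable.
\end{theorem}

We deduce this from a local description of $\tE$.

\begin{proposition}[Product charts]
\label{prop:charts}
Let $P\in\tM$, let $0<\eps\leq\frac12$, and let $N=\{Q\in\tM:d(P,Q)<\eps\}$. For $Q\in N$, let $e_Q:P(2\eps)\emb Q(\eps)$ be the embedding given by \eqref{eq:embed}. Then
$$\Psi:N\times P(2\eps)\to\tE;\quad(Q,p)\mapsto\big(Q,e_Q(p)\big)$$
is a homeomorphism onto an open subset of $\tE$.
\end{proposition}

\subsection{Proofs}

\begin{proof}[Proof of Proposition \ref{prop:charts}]
The map $\Psi$ is injective because each $e_Q$ is. Let $Q\in N$, and let $L\in\cdisk(Q)$ contain the relatively compact set $Q(\eps)$ in its interior. Then $N_L=N\cap\tM_\imm(L)$ is an open neighborhood of $Q$. For $R\in N_L$, write $j_R:L\imm R$ for the immersion. By uniqueness,
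\begin{equation}
\label{eq:compose}
e_R=j_R\circ e_Q.
\end{equation}

If $N'\subset N$ and $W\subset P(2\eps)$ are open, then \eqref{eq:compose} gives
$$\Psi\big((N'\cap N_L)\times W\big)=\tpi^{-1}(N')\cap\tE_\imm\big(L,e_Q(W)\big),$$
which is open. The sets $N_L$ cover $N$ as $Q$ varies, so $\Psi$ is an open map.

Since $\tpi\circ\Psi$ is continuous, it remains to check that the preimage of each generating set $\tE_\imm(K,V)$ is open. Suppose this preimage contains $(Q,p)$, so that there is an immersion $\iota:K\imm Q$ with $e_Q(p)\in\iota(V)$. Choose $L$ as above and large enough to contain $\iota(K)$. For $R\in N_L$, the map $j_R\circ\iota$ immerses $K$ in $R$. So by \eqref{eq:compose}, the open neighborhood $N_L\times e_Q^{-1}\big(\iota(V)\big)$ of $(Q,p)$ is mapped into $\tE_\imm(K,V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Choose a countable dense set $\sS\subset\tM$, and consider the countably many charts of Proposition \ref{prop:charts} with $P\in\sS$ and $\eps$ rational. Their images are open in $\tE$. By Corollary \ref{cor:M}, each image is locally compact, second-countable and Hausdorff.

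Any two points $(Q,q)$ and $(Q,q')$ of the same fiber lie in one of these images. To see this, choose a rational $\eps\leq\frac14$ with $q,q'\in Q(4\eps)$, and then $P\in\sS$ with $d(P,Q)<\eps$. By \eqref{eq:embed} we have $Q(4\eps)\emb P(2\eps)$, and by uniqueness the composition of this map with $e_Q$ is the inclusion. Hence $q,q'\in e_Q\big(P(2\eps)\big)$.

In particular the images cover $\tE$, so $\tE$ is locally compact and second-countable. It is also Hausdorff, since points of one fiber are separated within a chart and points of different fibers are separated using $\tpi$. By (F3), it is metrizable.
\end{proof}

\end{document}
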